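\documentclass[conference,onecolumn,letterpaper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\MyParagraph}[1]{\medskip \noindent {\bf #1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{D_{\mathsf{KL}}}
\newcommand{\TV}{d_{\mathsf{TV}}}
\newcommand{\OptKL}{\Delta_{\mathsf{KL}}}
\newcommand{\OptTV}{\Delta_{\mathsf{TV}}}
\newcommand{\hit}{\mathsf{hit}}
\newcommand{\Rep}{\mathsf{Rep}}

\begin{document}

\title{Optimal Bounds for the Streaming Switching Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A streaming algorithm with $s$ bits of memory reads $q$ uniform samples from $[N]$ and has to tell whether they were drawn with or without replacement. We determine its best possible advantage, up to absolute constants, for all $2\le q\le N$ and $s\ge1$. In total variation it is $\min\{1,\,q^2/N,\,qs/(N\log(2s))\}$, and in KL divergence it is $\min\{q^2/N,\,qs/(N\log(2N/q)),\,2^sq^2/N^2\}$. We also find the exact asymptotics in total variation whenever $s,N\to\infty$, and in KL divergence whenever $q=o(N)$ and $s=\omega(\log(N/q))$. For $k$ passes we prove the bound $O(kqs/N)$ in both measures. It is optimal in total variation, up to the trivial bound $\min\{1,q^2/N\}$, once $s\ge C\log N$ and $k\ge C\log^*N$.
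\end{abstract}

\section{Introduction}

A block cipher is usually modeled as a random \emph{permutation} of a set $[N]$, while the encryption schemes built from it are easiest to analyze with a random \emph{function}. In counter mode, for instance, the $i$th message is masked by the value of the cipher at $i$. A random function makes these masks independent one-time pads. A permutation never repeats a mask, and a security proof has to account for the difference.

\MyParagraph{The switching lemma.} On $q$ distinct inputs, a random function produces samples with replacement and a random permutation produces samples without replacement. The classical switching lemma says that the two sequences are at total variation distance $\Theta(\min\{1,q^2/N\})$. It therefore guarantees security only up to about $\sqrt N$ messages.

\MyParagraph{The streaming switching lemma.} The distinguisher attaining this distance remembers all the samples and looks for a repetition. Jaeger and Tessaro \cite{JT} asked what can be done by a distinguisher that sees the samples one at a time and keeps only $s$ bits between them. They showed that an answer yields time-memory tradeoffs for counter mode and other modes of encryption.

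\MyParagraph{Known bounds.} Assuming a conjecture on hypergraphs, Jaeger and Tessaro bounded the KL divergence between the two output distributions by $O(qs/N)$. Shahaf, Ordentlich and Segev \cite{SOS} gave an unconditional proof of a sharper bound. If the algorithm keeps $s_i=O(N)$ bits after step $i$, and $q=o(N)$, they bound the divergence by
\begin{equation}\label{eq:SOS}
(1+o(1))\cdot\frac{\sum_{i=1}^{q-1}s_i+q\log_2N}{N\log_2(N/q)}\;.
\end{equation}
They also showed that storing about $s/\log_2N$ samples nearly matches \eqref{eq:SOS} when $q\le N^{1-\epsilon}$.

Cryptographic applications call for total variation distance, and passing to it through Pinsker's inequality costs a square root. Dinur \cite{Dinur} avoided this loss by a reduction from set disjointness, using lower bounds of G\"o\"os and Watson \cite{GW}. For $s\ge\log N$ he bounded the distance by $O(qs\log q/N)$, and he extended the bound to $k$ passes at the cost of a factor $k$. To our knowledge these are the best previous bounds. They leave a gap of order $\log q\cdot\log N$ between Dinur's bound and the attack that stores samples.

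\MyParagraph{Our contributions.} We determine the optimal one-pass advantage in both measures and for all parameters. In total variation we prove the bound $O(qs/(N\log(2s)))$, which improves on Dinur's by a factor of order $\log q\cdot\log s$, and we give a matching attack. Even the leading constants match: a memory of $s$ bits is worth a list of $(1+o(1))s/\log_2s$ samples.

In KL divergence we remove the additive term $q\log_2N$ and both hypotheses from \eqref{eq:SOS}. With two further upper bounds, one for very small $s$ and one for $q$ close to $N$, this gives the right order everywhere. Here $s$ bits are worth about $s/\log_2(N/q)$ samples, so the two measures have different answers.

Finally, we remove the factor $\log q$ from the $k$-pass bound, and show that the result is optimal for $k\ge C\log^*N$ and $s\ge C\log N$. For the remaining cases with $k\ge2$ we do not determine the exact order.

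\section{Setup and Main Results}

\MyParagraph{Notation.} We write $\log$ for the natural logarithm, $\log^*$ for the iterated binary logarithm, and $\TV(P,Q)=\max_E(P(E)-Q(E))$. Entropy $H$, mutual information $I$ and divergence $\KL$ are measured in nats. The average of $f:[N]\to\mathbb R$ is denoted $\overline f$. All constants hidden by $O$, $\Omega$ and $\Theta$ are absolute.

\MyParagraph{Setup.} We use the model of \cite{JT,SOS}. On input $x\in[N]^q$, an algorithm $\A$ starts from a fixed state $\sigma_0$, computes $\sigma_i=\A(i,\sigma_{i-1},x_i)$ for $i=1,\dots,q$, and outputs $\sigma_q$. The transition function is arbitrary. The algorithm is \emph{$(s_1,\dots,s_q)$-memory-bounded} if $\sigma_i\in\{0,1\}^{s_i}$, and \emph{$s$-memory-bounded} if all $s_i$ equal $s$. A \emph{$k$-pass} algorithm is one that runs on $k$ consecutive copies of $x$. Both of our measures are jointly convex, so the coins of a randomized algorithm can be fixed without decreasing its advantage. We therefore prove upper bounds for deterministic algorithms and use randomness freely in attacks.

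Let $P$ be the law of $X=(X_1,\dots,X_q)$ sampled uniformly without replacement from $[N]$, and let $Q$ be its law when sampled with replacement. The state after step $i$ is $\Sigma_i$, and the two laws of the output are $P_\A$ and $Q_\A$. We let $\OptTV$ and $\OptKL$ be the maxima of $\TV(P_\A,Q_\A)$ and $\KL(P_\A\|Q_\A)$ over all one-pass $s$-memory-bounded algorithms. Regardless of memory and passes, the advantage is at most
\begin{equation}\label{eq:trivial}
\TV(P,Q)=1-\prod_{i=1}^{q-1}\Big(1-\frac iN\Big)\le\frac{q^2}N\;,\qquad
\KL(P\|Q)\le\int_0^q\log\frac N{N-t}\,dt\le\frac{q^2}N\;.
\end{equation}

\MyParagraph{Main results.} We begin with the upper bounds.

\medskip
\begin{theorem}\label{Thm:Main}
Let $2\le q\le N$.
\begin{enumerate}
\item[(a)] Every $(s_1,\dots,s_q)$-memory-bounded algorithm $\A$ satisfies
\[
\KL(P_\A\|Q_\A)\le\sum_{i=1}^{q-1}\log\frac N{N-m_i}\;,\qquad\text{where } m_i=\min\Big\{i,\ \frac{s_i}{\log_2\frac{N+1}{i+1}}\Big\}\;.
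\]
\item[(b)] If moreover $\sum_{i=1}^{q-1}s_i\le qs$ for a real number $s\ge1$, then
\[
\TV(P_\A,Q_\A)=O\Big(\frac{qs}{N\log(2s)}\Big)\;.
\]
\item[(c)] For every $k$-pass $s$-memory-bounded algorithm with $s\ge1$, both $\KL(P_\A\|Q_\A)$ and $\TV(P_\A,Q_\A)$ are $O(kqs/N)$. They are at most $8kqs/N$ if $q\le N/4$.
\end{enumerate}
\end{theorem}
\medskip

Since $\log\frac N{N-m_i}\le\frac{m_i}{N-q}$ and $\frac{N+1}{i+1}\ge\frac Nq$, part (a) gives the following strengthening of \eqref{eq:SOS}.

\medskip
\begin{corollary}\label{Cor:KL}
For $2\le q<N$, every $(s_1,\dots,s_q)$-memory-bounded algorithm $\A$ satisfies
\[
\KL(P_\A\|Q_\A)\le\frac1{N-q}\sum_{i=1}^{q-1}\min\Big\{i,\ \frac{s_i}{\log_2(N/q)}\Big\}\;.
\]
\end{corollary}
\medskip

To state the optimal advantage, define
\[
B(m)=\frac1N\sum_{i=1}^{q-1}\min\{i,m\}\;.
\]
For an integer $m$, this is the expected number of colliding pairs under $Q$ that involve one of the first $m$ samples.

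\medskip
\begin{theorem}\label{Thm:Tight}
For all $2\le q\le N$ and $s\ge1$,
\[
\OptTV=\Theta\Big(\min\Big\{1,\ \frac{q^2}N,\ \frac{qs}{N\log(2s)}\Big\}\Big)\;,\qquad
\OptKL=\Theta\Big(\min\Big\{\frac{q^2}N,\ \frac{qs}{N\log(2N/q)},\ \frac{2^sq^2}{N^2}\Big\}\Big)\;.
\]
Moreover, along any sequence of parameters,
\begin{align}
\OptTV&=(1+o(1))\big(1-e^{-B(s/\log_2s)}\big)&&\text{if } s\to\infty\text{ and }N\to\infty,\label{eq:sharpTV}\\
\OptKL&=(1+o(1))\,B\big(s/\log_2(N/q)\big)&&\text{if } N/q\to\infty\text{ and }s/\log(N/q)\to\infty.\label{eq:sharpKL}
\end{align}
\end{theorem}
\medskip

With enough passes, the factor $\log(2s)$ is no longer there to be gained.

\medskip
\begin{theorem}\label{Thm:Multi}
There is a constant $C$ such that for $2\le q\le N$, $s\ge C\log N$ and $k\ge C\log^*N$, the maximum of $\TV(P_\A,Q_\A)$ over all $k$-pass $s$-memory-bounded algorithms is $\Theta(\min\{1,\,q^2/N,\,kqs/N\})$.
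\end{theorem}

\section{Proof of Theorem \ref{Thm:Main}}

Parts (b) and (c) come from a single inequality, which bounds $Q(E)$ from below in terms of $P(E)$ for every event $E$ decided with little memory. It plays the role that the corruption bound \cite{Razborov} plays for set disjointness. As is common for branching programs (e.g., \cite{BRRY}), we follow the probability of accepting from the current state on uniform future input. We raise this probability to a power slightly below one. The gain from concavity then absorbs small biases in the next sample, and only the large biases, which cost much memory, remain.

For part (a) we keep the reduction of \cite{JT,SOS} to bounding $I(X_{i+1};\Sigma_i)$. We bound this quantity with an entropy inequality of Chao and Yu \cite{CY}. Throughout the section, expectations and information quantities are taken under $P$.

\subsection{An Induction Argument}

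We need two elementary inequalities, whose proofs are postponed to Section \ref{Sec:Aux}.
\begin{itemize}
\item For every $f:[N]\to\mathbb R$, every $i\le q$ and every event $F$ with $P(F)>0$,
\begin{equation}\label{eq:aux1}
\E\Big[\sum_{j=1}^if(X_j)\ \Big|\ F\Big]\le\log\frac1{P(F)}+i\log\overline{e^f}\;.
\end{equation}
\item For $\theta\ge1$ and $0<\gamma\le1$, let $\varphi(u)=e^{\theta(1-u)}-1-\theta(1-u)$ and $\psi(u)=\frac{u^{1+\gamma}-1}{1+\gamma}+1-u$. Then for all $u\ge0$,
\begin{equation}\label{eq:aux2}
0\le\varphi(u)\le\frac{\theta^2e^\theta}\gamma\,\psi(u)\;.
\end{equation}
\end{itemize}
The following is our main technical lemma.

\medskip
\begin{lemma}\label{Lem:Main}
Let $1\le q<N$ and $\theta\ge1$, and let $\A$ be $(s_1,\dots,s_q)$-memory-bounded. Put
\[
\gamma=\frac{\theta e^\theta q}{N-q}\;,\qquad\lambda=\sum_{i=1}^{q-1}\lambda_i\;,\qquad\lambda_i=\frac1{N-i}\min\Big\{i,\ \frac{s_i\log2}\theta\Big\}\;.
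\]
If $\gamma\le1$, then every event $E$ determined by $\Sigma_q$ with $P(E)>0$ satisfies
\[
\log\frac1{Q(E)}\le(1+2\gamma)\Big(\log\frac1{P(E)}+\lambda\Big)\;.
\]
\end{lemma}

\begin{proof}
Let $\alpha=1/(1+\gamma)$ and $s_0=\lambda_0=0$. Define
\[
g_i(\sigma)=Q(E\mid\Sigma_i=\sigma)\;,\qquad\Phi_i=\E\big[g_i(\Sigma_i)^\alpha\big]\in(0,1]\;,\qquad L_i=\log(1/\Phi_i)\;.
\]
Then $\Phi_0=Q(E)^\alpha$ and $\Phi_q=P(E)$. We bound the growth of $\Phi_i$ in one step.

Fix $0\le i<q$ and a state $\sigma$ with $p_\sigma=P(\Sigma_i=\sigma)>0$ and $g_i(\sigma)>0$. Other states contribute to neither $\Phi_i$ nor $\Phi_{i+1}$. Let
\[
u(x)=\Big(\frac{g_{i+1}(\A(i+1,\sigma,x))}{g_i(\sigma)}\Big)^\alpha\;.
\]
The samples are independent under $Q$, so $\overline{u^{1+\gamma}}=1$. Hence $\overline{\psi(u)}=1-\overline u$, and in particular $\overline u\le1$. Under $P$ the next sample is uniform among the unseen values. So on the event $\Sigma_i=\sigma$,
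\begin{equation}\label{eq:step}
\E[u(X_{i+1})\mid X_1,\dots,X_i]=\overline u+\frac1{N-i}\sum_{j=1}^i\big(\overline u-u(X_j)\big)\;.
\end{equation}
Take $f=\theta(\overline u-u)$. By $\log y\le y-1$, by \eqref{eq:aux2} and by the definition of $\gamma$,
\[
\log\overline{e^f}=\log\overline{e^{\theta(1-u)}}-\theta(1-\overline u)\le\overline{\varphi(u)}\le\theta\,\frac{N-q}q\,(1-\overline u)\;.
\]
Now apply \eqref{eq:aux1} with $F=\{\Sigma_i=\sigma\}$ to the sum in \eqref{eq:step}. This gives
\[
\E[u(X_{i+1})\mid\Sigma_i=\sigma]\le\overline u+\frac{i(N-q)}{q(N-i)}(1-\overline u)+\frac{\log(1/p_\sigma)}{\theta(N-i)}\le1+\frac{\log(1/p_\sigma)}{\theta(N-i)}\;.
\]
The left side is also at most $1+i/(N-i)$, directly from \eqref{eq:step}.

The ratio $\Phi_{i+1}/\Phi_i$ is the average of these conditional expectations with the weights $w_\sigma=p_\sigma g_i(\sigma)^\alpha/\Phi_i$, which sum to one. By Jensen's inequality,
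\[
\sum_\sigma w_\sigma\log\frac1{p_\sigma}\le\log\sum_\sigma\frac{g_i(\sigma)^\alpha}{\Phi_i}\le s_i\log2+L_i\;.
\]
Since $\theta\ge1$ and $L_i\ge0$, the two bounds together yield $\Phi_{i+1}/\Phi_i\le1+\lambda_i+L_i/(N-i)$. Taking logarithms,
\[
L_{i+1}\ge\Big(1-\frac1{N-i}\Big)L_i-\lambda_i\;.
\]
By induction, $L_q\ge\frac{N-q}NL_0-\lambda$. The lemma follows because $\frac1\alpha\cdot\frac N{N-q}\le(1+\gamma)(1+\gamma/2)\le1+2\gamma$.
\end{proof}

\begin{corollary}\label{Cor:TV}
In the setting of Lemma \ref{Lem:Main}, if $\gamma\le1$ then $\TV(P_\A,Q_\A)\le1-e^{-(1+2\gamma)\lambda}+\gamma$.
\end{corollary}

\begin{proof}
If $P(E)=p>0$, then $Q(E)\ge p\cdot p^{2\gamma}e^{-(1+2\gamma)\lambda}$. Therefore
\[
P(E)-Q(E)\le p\big(1-e^{-(1+2\gamma)\lambda}\big)+p(1-p^{2\gamma})\;,
\]
and $p(1-p^{2\gamma})\le2\gamma p\log(1/p)\le\gamma$.
\end{proof}

For example, with $N=2^{128}$, $q=2^{80}$ and $s=2^{40}$, the choice $\theta=20$ bounds the distance by $2^{-12}$. Pinsker's inequality applied to the main term of \eqref{eq:SOS} gives about $2^{-7}$.

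\subsection{An Information-Bottleneck Argument}

\begin{lemma}\label{Lem:IB}
Let $1\le i<q\le N$, let $\A$ be $(s_1,\dots,s_q)$-memory-bounded, and let $m_i$ be as in Theorem \ref{Thm:Main}. Then
\[
I(X_{i+1};\Sigma_i)\le\log\frac N{N-m_i}\qquad\text{and}\qquad I(X_{i+1};\Sigma_i)\le\frac{2^{s_i}\,i}{(N-1)(N-i)}\;.
\]
\end{lemma}

\begin{proof}
Extend $X$ to a uniform permutation $(X_1,\dots,X_N)$. For $i<j\le N$, let $Z_j=(\Sigma_i,X_{i+1},\dots,X_{j-1})$ and $v_j=\exp H(X_j\mid Z_j)$. We claim that $v_j\ge v_{j+1}+1$ for $j<N$. This is the key inequality of \cite[Section 4.1]{CY}, and we repeat its proof.

Let $X^*$ equal $X_j$ with probability $p=1/(1+v_{j+1})$ and $X_{j+1}$ otherwise, according to an independent coin. Given $Z_j$, the variables $X_j$, $X_{j+1}$ and $X^*$ have the same law. Also, $X_j$ and $X^*$ determine the coin. Hence
\[
\log v_j\ge H(X^*\mid Z_j,X_j)=p\log\frac1p+(1-p)\log\frac{v_{j+1}}{1-p}=\log(1+v_{j+1})\;.
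\]

Write $v_{i+1}=N-m$, so that $I(X_{i+1};\Sigma_i)=\log\frac N{N-m}$. We have $0\le m\le i$, because $H(X_{i+1}\mid\Sigma_i)\ge H(X_{i+1}\mid X_1,\dots,X_i)=\log(N-i)$. The claim gives $v_{i+1+t}\le N-t-m$. By the chain rule,
\[
s_i\log2\ge I(\Sigma_i;X_{i+1},\dots,X_N)=\sum_{t=0}^{N-i-1}\log\frac{N-t}{v_{i+1+t}}\ge\sum_{n=i+1}^N\log\frac n{n-m}\ge\sum_{n=i+1}^N\frac mn\ge m\log\frac{N+1}{i+1}\;.
\]
Thus $m\le m_i$, which proves the first bound.

For the second bound, define $Y\in\mathbb R^N$ by $Y_x=\mathbf 1\{x\in\{X_1,\dots,X_i\}\}-i/N$. Let $y_\sigma=\E[Y\mid\Sigma_i=\sigma]$ and $p_\sigma=P(\Sigma_i=\sigma)$. Then $P(X_{i+1}=x\mid\Sigma_i=\sigma)=\frac1N-\frac{y_\sigma(x)}{N-i}$. Bounding the KL divergence by the $\chi^2$ divergence, we get
\[
I(X_{i+1};\Sigma_i)\le\frac N{(N-i)^2}\sum_\sigma p_\sigma\|y_\sigma\|_2^2\;.
\]
The coordinates of $Y$ are exchangeable, sum to zero and have variance $i(N-i)/N^2$. So the largest eigenvalue of the covariance matrix of $Y$ is $\frac{i(N-i)}{N(N-1)}$. If $z$ is a unit vector parallel to $y_\sigma$, then
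\[
p_\sigma\|y_\sigma\|_2^2\le p_\sigma\E[\langle z,Y\rangle^2\mid\Sigma_i=\sigma]\le\E\langle z,Y\rangle^2\le\frac{i(N-i)}{N(N-1)}\;.
\]
Summing over the at most $2^{s_i}$ states completes the proof.
\end{proof}

\subsection{Application to Our Setup}

\MyParagraph{Part (a).} By \cite[Lemma 4]{SOS}, every one-pass algorithm satisfies
\begin{equation}\label{eq:chain}
\KL(P_\A\|Q_\A)\le\sum_{i=1}^{q-1}I(X_{i+1};\Sigma_i)\;.
\end{equation}
Indeed, data processing and the chain rule give $\KL(P_{\Sigma_{i+1}}\|Q_{\Sigma_{i+1}})\le\KL(P_{\Sigma_i}\|Q_{\Sigma_i})+I(X_{i+1};\Sigma_i)$. Now apply the first bound of Lemma \ref{Lem:IB}.

\MyParagraph{Part (b).} Let $\delta=qs/(N\log(2s))$. If $q>N/2$ then $\delta=\Omega(1)$ and there is nothing to prove. Otherwise take $\theta=\max\{1,\frac12\log s\}$, so that $\gamma$ and $\lambda$ are both $O(\delta)$. If $\gamma>1$ then again $\delta=\Omega(1)$. If $\gamma\le1$, Corollary \ref{Cor:TV} bounds the distance by $3\lambda+\gamma=O(\delta)$.

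\MyParagraph{Part (c).} Suppose first that $q\le N/4$, and let $T$ be the list of the states at the ends of the $k$ passes. For a fixed list $\tau$, the event $T=\tau$ is decided in one pass with $ks$ bits: simulate all passes in parallel, each from the starting state that $\tau$ prescribes. Apply Lemma \ref{Lem:Main} with $\theta=1$, so that $\gamma=eq/(N-q)<1$. We obtain
\[
\log\frac{P(T=\tau)}{Q(T=\tau)}\le\frac q{N-q}\Big(2e\log\frac1{P(T=\tau)}+3ks\log2\Big)\;.
\]
The right side is nonnegative. Since $H(T)\le ks\log2$, its mean over $\tau\sim P_T$ is at most $\frac43(2e+3)\log2\cdot kqs/N\le8kqs/N$. This bounds $\KL(P_T\|Q_T)$. It also bounds $\TV(P_T,Q_T)$, which is the mean of $\max\{0,1-Q(T=\tau)/P(T=\tau)\}$, because $1-1/y\le\log y$. The output is a function of $T$, so the same bounds hold for it.

For $q>N/4$ we only need to show that the divergence is $O(ks)$, and by \eqref{eq:trivial} we may assume $N\ge4$. Split the stream into at most $7$ blocks of length at most $N/4$. Let $T$ now list the states at the ends of all blocks in all passes, so $H(T)\le7ks$. The event $T=\tau$ is an intersection of events $E_j$, where $E_j$ says that block $j$ makes the $k$ transitions prescribed by $\tau$. Each $E_j$ is decided in one pass over block $j$ with $ks$ bits.

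The blocks are independent under $Q$, and under $P$ each block is a sample without replacement. Applying Lemma \ref{Lem:Main} with $\theta=1$ to each block gives
\[
\log\frac1{Q(T=\tau)}=\sum_j\log\frac1{Q(E_j)}\le\sum_j3\Big(\log\frac1{P(E_j)}+ks\Big)\le21\Big(\log\frac1{P(T=\tau)}+ks\Big)\;.
\]
Averaging over $\tau\sim P_T$ shows that $\KL(P_T\|Q_T)=O(ks)$. This proves Theorem \ref{Thm:Main}.

\section{Proof of Theorem \ref{Thm:Tight}}

Our attacks save memory by watching only a small part of $[N]$, chosen just large enough for a list of samples from it to fill up early. For total variation we also replace the stored samples by short fingerprints, as in the one-way protocol for sparse set disjointness (see \cite{BGMW,DKS}).

We use the following facts. An $M$-element set has at most $(eM/m)^m$ subsets of size at most $m$, for $1\le m\le M$. The functions $B(m)$ and $1-e^{-t}$ are concave and vanish at zero. So scaling their argument by $c\le1$ keeps at least a $c$ fraction of their value. Finally, $B(m)=B(q)$ for $m\ge q$, and
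\begin{equation}\label{eq:B}
\frac{qm}{4N}\le B(m)\le\frac{qm}N\qquad\text{for }0\le m\le q\;,
\end{equation}
where the lower bound follows from $\min\{i,m\}\ge im/q$.

\subsection{Total Variation Distance}

\MyParagraph{Upper bounds.} The bound on the order of $\OptTV$ is given by Theorem \ref{Thm:Main}(b) and \eqref{eq:trivial}. For \eqref{eq:sharpTV}, let $m_*=s/\log_2s$. The upper bound is trivial if $B(m_*)\to\infty$. Passing to subsequences, we may assume that $B(m_*)$ is bounded and that one of the following two cases always holds.

If $q\le m_*$, then $B(m_*)=\binom q2/N$, so $q=o(N)$. Then \eqref{eq:trivial} gives $\OptTV\le1-e^{-(1+o(1))B(m_*)}$.

If $q>m_*$, then $q=o(N)$ by \eqref{eq:B}. Take $\theta=\log s-4\log\log s$. Then $\theta e^\theta=o(m_*)$, so $\gamma=o(B(m_*))$ by \eqref{eq:B}. Also $\lambda\le(1+o(1))B(m_*)$. Corollary \ref{Cor:TV} now gives the upper bound in \eqref{eq:sharpTV}.

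\MyParagraph{A one-bit attack.} Let $M=\lfloor N/q\rfloor\ge N/(2q)$, and let $E$ be the event that no sample lies in $[M]$. It is decided with one bit. We have $Q(E)\ge(1-1/q)^q\ge1/4$ and
\[
\frac{P(E)}{Q(E)}=\prod_{i=0}^{q-1}\Big(1-\frac{iM}{(N-i)(N-M)}\Big)\le\exp\Big(-\binom q2\frac M{N^2}\Big)\le e^{-q/(8N)}\;.
\]
Hence for every $s\ge1$,
\begin{equation}\label{eq:onebit}
\OptTV=\Omega(q/N)\;.
\end{equation}

\MyParagraph{A fingerprint attack.} Fix a small $\epsilon>0$ and let $s\to\infty$, with $N$ and $q$ arbitrary. Set
\[
m=\min\{q,\lfloor(1-\epsilon)m_*\rfloor\}\;,\qquad\ell=\lceil\epsilon q\rceil\;,\qquad p=\min\{1,2m/\ell\}\;,\qquad R=\lceil m^2/\epsilon^3\rceil\;,
\]
and note that $pq\le2m/\epsilon$. Mark each $x\in[N]$ with probability $p$, and give it a uniform fingerprint in $[R]$, all independently. The algorithm stores the set of fingerprints of the first $m$ marked samples. If the fingerprint of a marked sample is already stored, it moves to an absorbing state $\hit$. There are at most $1+(eR/m)^m\le1+(2es/\epsilon^3)^m$ states, which is at most $2^s$ for large $s$.

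Let $\Rep$ be the event that one of the first $m$ marked samples occurs again later. This event forces a hit, and it is impossible under $P$. If $p=1$, then
\[
Q(\Rep)=1-\prod_{i=1}^{q-1}\Big(1-\frac{\min\{i,m\}}N\Big)\ge1-e^{-B(m)}\;.
\]
If $p<1$, then $m<q$, so $m=\lfloor(1-\epsilon)m_*\rfloor$ and both $m$ and $q$ tend to infinity. Under $Q$, the number of marked samples among the first $\ell$ has mean $2m$ and variance at most $\ell p(1+\ell/N)\le4m$. By Chebyshev's inequality it is at least $m$ with probability at least $1-4/m$. In that case either $\Rep$ has already occurred, or each later sample causes it with probability $m/N$. So $Q(\Rep)\ge(1-4/m)(1-e^{-(q-\ell)m/N})$. In both cases,
\begin{equation}\label{eq:rep}
Q(\Rep)\ge(1-\epsilon-o(1))\big(1-e^{-B(m)}\big)\;.
\end{equation}

It remains to account for false hits. Let $n$ be the number of distinct marked values in the stream. Given the stream and the marks, and outside $\Rep$, the probability of a hit is
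\[
\rho(n)=1-\prod_{j=1}^{n-1}\Big(1-\frac{\min\{j,m\}}R\Big)\;.
\]
This function satisfies $\rho(0)=0$ and $0\le\rho(n+1)-\rho(n)\le m/R$. We have
\[
Q(\hit)-P(\hit)=Q(\Rep)-\E_Q[\rho(n)\mathbf 1_{\Rep}]-\big(\E_P\rho(n)-\E_Q\rho(n)\big)\;.
\]
The event $\Rep$ requires two positions with the same marked value. A union bound over these positions gives $\E_Q[n\mathbf 1_{\Rep}]\le\binom q2\frac pN(1+pq)$. Next, given a stream with $d$ distinct values, $n$ is binomial with parameters $d$ and $p$. Here $d=q$ under $P$, while $\E_Q[q-d]\le\binom q2/N$. Thus $\E_P\rho(n)-\E_Q\rho(n)\le\frac mR\binom q2\frac pN$. The two subtracted terms add up to at most
\[
\frac{qm}N\cdot\frac{pq(2+pq)}{2R}\le4\epsilon\frac{qm}N\le16\epsilon B(m)\;.
\]
They also add up to at most $P(\hit)\le mpq/R\le2\epsilon^2$, since $Q(\hit)\ge Q(\Rep)$. So their sum is at most $16\epsilon\min\{1,B(m)\}\le32\epsilon(1-e^{-B(m)})$.

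Combining this with \eqref{eq:rep} and $B(m)\ge(1-\epsilon-o(1))B(m_*)$, we obtain
\[
\OptTV\ge(1-34\epsilon-o(1))\big(1-e^{-B(m_*)}\big)\;,
\]
uniformly in $N$ and $q$. As $\epsilon$ is arbitrary, \eqref{eq:sharpTV} follows. By \eqref{eq:B}, we also get the claimed order of $\OptTV$ for all $s$ above some absolute constant. For smaller $s$ it follows from \eqref{eq:onebit}.

\subsection{KL Divergence}

\MyParagraph{Upper bounds.} The bound $q^2/N$ is \eqref{eq:trivial}. For $q\le N/4$, Corollary \ref{Cor:KL} gives $O(qs/(N\log(2N/q)))$, and \eqref{eq:chain} with the second bound of Lemma \ref{Lem:IB} gives $O(2^sq^2/N^2)$. For $q>N/4$ both expressions are $\Omega(s)$, and Theorem \ref{Thm:Main}(c) with $k=1$ applies. The upper bound in \eqref{eq:sharpKL} is immediate from Corollary \ref{Cor:KL}.

\MyParagraph{A list attack.} Let $1\le m\le\ell\le q$ and $m\le M\le N$. The algorithm keeps a set $S\subseteq[M]$, initially empty. On a sample that belongs to $S$, it moves to an absorbing state $\hit$. During the first $\ell$ steps it adds any other sample from $[M]$ to $S$, as long as $|S|<m$. There are at most $1+(eM/m)^m$ states.

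Under $P$ there is never a hit. Under $Q$, a set $S$ held at time $\ell$ survives to the end with probability $(1-|S|/N)^{q-\ell}$. Therefore
\begin{equation}\label{eq:list}
\KL(P_\A\|Q_\A)\ge\KL(P_{\Sigma_\ell}\|Q_{\Sigma_\ell})+\frac{q-\ell}N\,\E_P|S|\ge\frac{q-\ell}N\,\E_P\min\{m,Z\}\;,
\end{equation}
where $Z$ is the number of the first $\ell$ samples that lie in $[M]$. This variable is hypergeometric, with mean $\mu=\ell M/N$ and variance at most $\mu$. For the choice $M=\lceil mN/\ell\rceil\le2mN/\ell$ we have $m\le\mu\le m+1$, and so
\begin{equation}\label{eq:fill}
\E_P\min\{m,Z\}\ge m-\tfrac12\E_P|Z-\mu|\ge m-\sqrt{m/2}\ge m/4\;.
\end{equation}

To get the order of $\OptKL$, take $\ell=\lfloor q/2\rfloor\ge q/3$ and write $L=\log_2(2N/q)\ge1$.
\begin{itemize}
\item If $s\ge6L$, take $m=\min\{\ell,\lfloor s/(6L)\rfloor\}$ and $M=\lceil mN/\ell\rceil$. There are at most $1+(6eN/q)^m\le2^{6Lm}\le2^s$ states. By \eqref{eq:list} and \eqref{eq:fill}, the divergence is $\Omega(\frac qN\min\{q,s/L\})$.
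\item If $2\le s<6L$, take $m=1$ and $M=\min\{2^s-2,\lfloor N/\ell\rfloor\}$. There are $M+2\le2^s$ states. Since $\mu\le1$, we have $P(Z\ge1)\ge1-e^{-\mu}\ge\mu/2$. By \eqref{eq:list}, the divergence is $\Omega(\frac qN\min\{1,2^sq/N\})$.
\item If $s=1$, then \eqref{eq:onebit} and Pinsker's inequality give $\Omega(q^2/N^2)$.
\end{itemize}
In each case this is at least a constant times the minimum in the theorem.

For \eqref{eq:sharpKL}, fix a small $\epsilon>0$ and now let $m_*=s/\log_2(N/q)$. Take
\[
m=\min\{q,\lfloor(1-\epsilon)m_*\rfloor\}\;,\qquad\ell=\max\{m,\lceil\epsilon q\rceil\}\;,\qquad M=\lceil mN/\ell\rceil\;.
\]
There are at most $1+(2eN/(\epsilon q))^m$ states, which is eventually at most $2^s$. If $\ell=m$, then $M=N$ and the first $m$ samples are all stored, so the divergence is at least $-\log(1-Q(\hit))\ge B(m)$. Otherwise $m<q$, so $m$ and $q$ tend to infinity, and \eqref{eq:list} and \eqref{eq:fill} give at least $(1-\epsilon-o(1))B(m)$. Since $B(m)\ge(1-\epsilon-o(1))B(m_*)$ and $\epsilon$ is arbitrary, this proves Theorem \ref{Thm:Tight}.

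\section{Proof of Theorem \ref{Thm:Multi}}

The upper bound is given by Theorem \ref{Thm:Main}(c) and \eqref{eq:trivial}. For the lower bound we may assume $q\le N/100$, by \eqref{eq:onebit}. The attack adapts the sparse disjointness protocols of H{\aa}stad and Wigderson \cite{HW} and Sa\u{g}lam and Tardos \cite{ST}. Each pass discards most candidates for a collision, so the next pass can afford exponentially longer fingerprints. We run many such searches in a pipeline.

\MyParagraph{The algorithm.} Let $D=32\lceil\log_2N\rceil$, $d_0=0$, $d_1=32$, and $d_{j+1}=\min\{2^{d_j/4},D\}$ for $j\ge1$. Let $r$ be the first index with $d_r=D$. Then $\sum_{j\le r}d_j=O(\log N)$ and $r=O(\log^*N)$, so $r\le k/2$ if $C$ is large. Set
\[
n=\lfloor\min\{q,N/(100q)\}\rfloor\;,\qquad m=\min\{n,\lfloor s/C\rfloor\}\;,\qquad b=\min\{\lfloor k/2\rfloor,\lfloor n/m\rfloor\}\;.
\]
Then $bm\le n$ and $bm=\Omega(\min\{N/q,\,q,\,ks\})$.

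Independently assign each $x\in[N]$ to at most one of $b$ batches, with probability $m/q$ for each batch. Also give it an independent uniform label in $[m]\times\{0,1\}^D$. Let $h_j(x)\in[m]\times\{0,1\}^{d_j}$ be the truncated label.

Batch $a$ is processed in stages $j=1,\dots,r$, and stage $j$ takes place in pass $a+j-1$. In stage $1$ all samples of the batch are active. In stage $j\ge2$, a sample of the batch is active if its $h_{j-1}$-value was seen at least twice in stage $j-1$. During stage $j$ the algorithm records the set of $h_j$-values of active samples, and which of them were seen at least twice. It abandons the batch if this set would have more than
\[
c_j=1+\lfloor100m2^{-d_{j-1}/2}\rfloor
\]
elements. It outputs $1$ if a value is seen twice in stage $r$ of some batch.

The record of stage $j$ takes $O(c_j\log(em2^{d_j}/c_j))=O(c_jd_j)=O(m2^{-d_{j-1}/4}+d_j)$ bits, and it is kept for at most two passes. In each pass at most one batch is in stage $j$. The total memory is therefore $O(m+\log N)$, which is at most $s$ if $C$ is large.

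\MyParagraph{The advantage.} Under $P$, output $1$ requires two distinct samples with the same label. This has probability at most $q^22^{-D}\le N^{-30}$.

Under $Q$, call a pair of positions a \emph{match} if they hold the same value and this value belongs to a batch. A fixed pair is a match with probability $bm/(qN)$. Condition on this event, with value $x$ and batch $a$. The probability that another match exists is at most $q/N+qbm/(2N)\le0.02$.

Let $Z_1$ be the number of sampled values other than $x$ in batch $a$. For $j\ge2$, let $Z_j$ count those among them that share their $h_{j-1}$-value with a different sampled value of the batch. Then $\E_Q Z_j\le(m+1)2^{-d_{j-1}}\le2m2^{-d_{j-1}}$ under our conditioning. If no other match exists, stage $j$ records at most $1+Z_j$ values. By Markov's inequality, the probability that $1+Z_j>c_j$ for some $j$ is at most $\sum_j2^{-d_{j-1}/2}/50\le0.04$.

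So with conditional probability at least $0.9$, the fixed pair is the only match and the algorithm outputs $1$. These events are disjoint for different pairs. The advantage is thus at least
\[
0.9\binom q2\frac{bm}{qN}-N^{-30}=\Omega\Big(\frac{qbm}N\Big)\;,
\]
which proves Theorem \ref{Thm:Multi}.

\section{Proofs for the Auxiliary Inequalities}\label{Sec:Aux}

For \eqref{eq:aux1}, let $W=\sum_{j\le i}f(X_j)$. Jensen's inequality gives
\[
\E_P[W\mid F]\le\log\E_P[e^W\mid F]\le\log\frac1{P(F)}+\log\E_Pe^W\;.
\]
The quantity $\E_Pe^W$ is the $i$th elementary symmetric mean of the $N$ positive numbers $e^{f(x)}$. By Maclaurin's inequality it is at most $(\overline{e^f})^i$. This last step is also a case of Hoeffding's comparison of sampling with and without replacement \cite[Theorem 4]{Hoeffding}.

For \eqref{eq:aux2}, note that $\varphi$, $\psi$ and their first derivatives vanish at $u=1$. It is therefore enough to compare second derivatives on $(0,\infty)$. We have $e^{-\theta u}\le e^{-u}\le\min\{1,1/u\}\le u^{\gamma-1}$, and hence
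\[
0\le\varphi''(u)=\theta^2e^\theta e^{-\theta u}\le\theta^2e^\theta u^{\gamma-1}=\frac{\theta^2e^\theta}\gamma\,\psi''(u)\;.
\]

\end{document}
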